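\documentclass[12pt]{article}
\usepackage{amsfonts,amstext}
\begin{document}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\title{\bf Chern submanifolds and the adjunction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Feldman's formula for the Chern numbers of the
virtual Chern submanifolds of a stably almost complex manifold. Up to
bordism every complex vector bundle is a sum of line bundles, and for such
a sum the formula reduces to the adjunction formula.
\end{abstract}

\section{Introduction}

Let $M$ be a closed stably almost complex manifold. Every complex cobordism
class $a\in U^*(M)$ is represented by a map $L\to M$ of such manifolds. The
bordism class of $L$ depends only on $a$. It is denoted by $[a]$ and is
called a virtual submanifold of $M$. In this way the Conner--Floyd Chern
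classes~\cite{CF} of a complex vector bundle over $M$ define its virtual
Chern submanifolds. Buchstaber and Veselov~\cite{BV} discovered a congruence
for the signatures of virtual Pontrjagin submanifolds and asked for all
relations of this kind. Feldman~\cite[Theorems 3.1 and 5.1]{F1} answered the
question by a formula for all the Chern numbers of all the Chern
submanifolds.

The proof in~\cite{F1} rests on Buchstaber's computation of the Chern--Dold
character~\cite{B} and on the Riemann--Roch theorem for multiplicative
transformations. The case of the normal bundle is treated there with the
Landweber--Novikov operations as well. A twisted version was obtained
in~\cite{F2} by the same method in a new cohomology theory. One can also
replace the Chern--Dold character by Quillen's universal
property~\cite{Q}, applied to cohomology with twisted Gysin maps
(see~\cite[\S1.2]{Hau} for the twisting). On each of these routes one has to
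construct a multiplicative transformation of cohomology theories and
determine its behaviour with respect to Chern classes and Gysin maps.

In the present paper we prove the formula in full generality without any
such transformation. We change the manifold instead: $M$ is replaced by a
bordant manifold over which the bundle splits. There the Chern submanifolds
are disjoint unions of complete intersections, whose normal bundles are
known. The argument works over $\mathbb Z$ and uses only the basic
properties of cobordism recalled in Section~2.

Both ingredients are classical. The calculation for complete intersections
is Hirzebruch's virtual genus formula~\cite[\S\S9, 11]{Hi}. Splitting up to
bordism is implicit in the computation of $U_*(BU(m))$~\cite[Part II]{Ad},
and an algebraic analogue is due to Lee and Pandharipande~\cite{LP}. We
prove it directly by the familiar device of inverting a class of degree one;
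compare~\cite[Chapter V]{R}, \cite[\S3.4]{P} and~\cite[\S4.3]{An}. Our
contribution is the observation that these two facts suffice.

In Section 2 we split a vector bundle up to bordism.

In Section 3 we state and prove Feldman's formula.

In Section 4 we recover from it some of the relations found in~\cite{F1}.

\section{Splitting of a vector bundle up to bordism}

Manifolds are smooth, closed and stably almost complex. The stable normal
and tangent bundles of $M$ are denoted by $\nu(M)$ and $\tau(M)$. We use the
following standard description of the multiplicative cohomology theory
$U^*(\cdot)$ on manifolds and of its Chern classes~\cite{CF,Q}.

\begin{itemize}
\item[(a)] The group $U^k(M)$ consists of the bordism classes of maps
$N\to M$ with $\dim N=\dim M-k$. The sum is disjoint union, and $1$ is the
class of the identity map. Products and pull-backs are transverse fibre
products, and the Gysin map $\pi_!$ of a map $\pi$ is composition with
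$\pi$. In particular $\pi_!(b\cdot\pi^*c)=\pi_!(b)\cdot c$, and for a fibre
bundle $\pi_!$ commutes with restriction to a point of the base.

\item[(b)] The Euler class $e(\xi)\in U^*(M)$ of a complex vector bundle
$\xi$ is represented by the zero set $Z$ of a transverse section, with
$\nu(Z)=(\nu(M)\oplus\xi)|_Z$. One has $e(\xi\oplus\xi')=e(\xi)e(\xi')$. The
homology class of $Z$ is dual to the Euler class of $\xi$ in ordinary
cohomology.

\item[(c)] A symmetric function $f$ with integer coefficients defines a
natural stable Chern class $f(\eta)\in U^*(M)$ of a complex vector bundle
$\eta$. For a sum of line bundles
$f(\eta_1\oplus\dots\oplus\eta_m)=f(e(\eta_1),\dots,e(\eta_m))$.
\end{itemize}

\begin{Lemm}
\label{split}
For every complex vector bundle $\eta$ over $M$ there is a map $g:N\to M$,
bordant to the identity map of $M$, such that $g^*\eta$ is a sum of line
bundles.
\end{Lemm}
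{\bf Proof.} A composition of maps with $g_!1=1$ has the same property. By
induction on the rank $m$ of $\eta$, it is therefore enough to split off one
line bundle.

Let $\pi:P\to M$ be the bundle of complex lines in $\eta$, with the stably
almost complex structure given by those of the base and the fibres. Let
$\ell\subset\pi^*\eta$ be the tautological line bundle, and put
$$
u=e(\ell^*),\qquad a=\pi_!(u^{m-1})\in U^0(M).
$$
Since $m-1$ generic hyperplanes in $CP^{m-1}$ meet in one point, $a$
restricts to $1$ at every point of $M$. Cover $M$ by open balls
$B_1,\dots,B_r$. The class $1-a$ vanishes on each $B_j$, so it comes from
$U^0(M,B_j)$. Hence $(1-a)^r$ comes from
$U^0(M,B_1\cup\dots\cup B_r)=0$, and $a$ is invertible.

Let $q:N\to P$ represent $u^{m-1}\pi^*(a^{-1})$. Then $g=\pi\circ q$
represents $a\cdot a^{-1}=1$, and the line bundle $q^*\ell$ is a direct
summand of $g^*\eta$.\hfill$\Box$

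\section{Chern numbers of Chern submanifolds}

Let $\Lambda[y]$ and $\Lambda[z]$ be the rings of symmetric functions over
$\mathbb Z$ in the variables $y_j$ and $z_k$. For a partition $\lambda$ we
write $m_\lambda$ and $h_\lambda$ for the monomial and the complete
symmetric functions. They satisfy~\cite{Mac}
\begin{equation}
\label{Cauchy}
\prod_{i,k}(1-z_kt_i)^{-1}=\sum_\lambda h_\lambda(z)\,m_\lambda(t),
\end{equation}
where the empty partition contributes $1$. Following~\cite{F1}, put
$$
T_2(x)=\prod_j(1-y_jx)^{-1},\qquad
T_1(x)=\prod_k\bigl(1-z_k\varphi(x)\bigr)^{-1},\qquad
\varphi(x)=xT_2(x).
$$
For a complex vector bundle $\xi$ with Chern roots $x_i$ in ordinary
cohomology, let $T_s(\xi)=\prod_iT_s(x_i)$, $s=1,2$. The genus
$$
S(L)=\langle T_2(\nu(L)),[L]\rangle\in\Lambda[y],
$$
denoted by $S^*_{(y)}$ in~\cite{F1}, is additive and depends only on the
bordism class of $L$. By~(\ref{Cauchy}), the coefficient of $h_\mu(y)$ in
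$S(L)$ is the normal Chern number of $L$ corresponding to $m_\mu$. Thus
$S(L)$ records all the Chern numbers of $L$.

\begin{Th}[Feldman]
\label{main}
For every stably almost complex vector bundle $\eta$ over a stably almost
complex manifold $M$,
\begin{equation}
\label{F}
\langle T_1(\eta)\,T_2(\nu(M)),[M]\rangle=
S(M)+\sum_{|\lambda|>0}h_\lambda(z)\,S([m_\lambda(\eta)]).
\end{equation}
\end{Th}
{\bf Proof.} Both sides depend only on the stable class of $\eta$, so we may
take $\eta$ to be a complex vector bundle. Let $x_1,\dots,x_m$ be its Chern
roots in ordinary cohomology. By~(\ref{Cauchy}) with $t_i=\varphi(x_i)$, it
suffices to prove that
\begin{equation}
\label{f}
S([f(\eta)])=
\bigl\langle f(\varphi(x_1),\dots,\varphi(x_m))\,T_2(\nu(M)),[M]\bigr\rangle
\end{equation}
for every symmetric function $f$.

Take $g:N\to M$ from Lemma~\ref{split} and replace $(M,\eta)$ by
$(N,g^*\eta)$. The left side of~(\ref{f}) does not change, because
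$g_!f(g^*\eta)=g_!(1)\cdot f(\eta)=f(\eta)$. The right side does not change
because it is a characteristic number, and both $\eta$ and the normal bundle
extend over the bordism between $g$ and the identity map.

We may thus assume that $\eta=\eta_1\oplus\dots\oplus\eta_m$ is a sum of
line bundles, and that $x_i$ is the first Chern class of $\eta_i$. By (c),
$f(\eta)$ is the polynomial $f$ evaluated at the classes $e(\eta_i)$, so it
is enough to consider one monomial $\prod_ie(\eta_i)^{k_i}$. This is the
Euler class of $\xi=\bigoplus_i\eta_i^{\oplus k_i}$. By (b), it is
represented by a submanifold $Z\subset M$ which is dual to
$\prod_ix_i^{k_i}$ and has $\nu(Z)=(\nu(M)\oplus\xi)|_Z$. Therefore
$$
S(Z)=\Bigl\langle\prod_ix_i^{k_i}\cdot T_2(\xi)\,T_2(\nu(M)),[M]\Bigr\rangle
=\Bigl\langle\prod_i\varphi(x_i)^{k_i}\cdot T_2(\nu(M)),[M]\Bigr\rangle .
$$
Summing over the monomials of $f$ gives~(\ref{f}).\hfill$\Box$

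\begin{Rem}
{\rm For $\eta=\nu(M)$, Equation~(\ref{F}) is Theorem 3.1 of~\cite{F1}; the
Todd class appearing there is $T_1T_2$. It expresses each Chern number of
each $[m_\lambda(\nu(M))]$ as an integral linear combination of the Chern
numbers of $M$. The possible values of the latter are described by the
Hattori--Stong theorem~\cite{Ht,St}. As in~\cite{F1}, the two results
together give all the relations between these numbers.}
\end{Rem}

\begin{Rem}
{\rm Let $w\in H^*(M;\mathbb Q)$, and let $i:L\to M$ represent $f(\eta)$.
The first step of the proof is an equality of bordism classes of maps to
$M$, and the second step takes place inside $M$. Hence $w$ can be carried
through both steps, and we obtain
$$
\langle i^*w\cdot T_2(\nu(L)),[L]\rangle=
\bigl\langle w\cdot f(\varphi(x_1),\dots,\varphi(x_m))\,T_2(\nu(M)),[M]
\bigr\rangle .
$$
When $\eta=\nu(M)$ and $w$ is the exponential of a two-dimensional class,
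this gives the twisted formula of~\cite[Theorem 1]{F2}.}
\end{Rem}

\section{Examples}

The relations below are taken from~\cite{F1}. The coefficients of
$T_2(x)=1+\sum_kh_k(y)x^k$ are free polynomial generators of $\Lambda[y]$.
We may therefore specialize $T_2(x)$ to $1/Q(x)$, where $Q$ is any power
series with constant term $1$ over a commutative ring. Then $S$ becomes the
Hirzebruch genus $\Phi_Q$ of the series $Q$. Taking the elementary symmetric
functions for $f$ in~(\ref{f}), we get
\begin{equation}
\label{gen}
\sum_{k\ge0}t^k\,\Phi_Q([c_k(\eta)])=
\Bigl\langle Q(\tau(M))\prod_i\Bigl(1+\frac{tx_i}{Q(x_i)}\Bigr),[M]
\Bigr\rangle .
\end{equation}

\begin{Cor}
Let $\chi_t$, ${\rm Td}$, $\sigma$ and $\hat A$ denote the Hirzebruch
$\chi_t$-genus, the Todd genus, the signature and the $\hat A$-genus. Put
$P_k(\tau)=(-1)^kc_{2k}({\mathbb C}\otimes\tau)$. Then
$$
\sum_{k=0}^nt^k\chi_t([c_k(\tau(M^{2n}))])=(1+t)^n\,{\rm Td}(M^{2n}),
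$$
$$
\sum_{k=0}^n(-1)^k\sigma([P_k(\tau(M^{4n}))])=2^{4n}\hat A(M^{4n}).
$$
\end{Cor}
{\bf Proof.} For $\eta=\tau(M)$ the right side of~(\ref{gen}) is the genus
of the series $Q(x)+tx$. If $Q$ is the series of the $\chi_t$-genus, then
$$
Q(x)+tx=\frac{x(1+t{\rm e}^{-x(1+t)})}{1-{\rm e}^{-x(1+t)}}+tx
=\frac{x(1+t)}{1-{\rm e}^{-x(1+t)}},
$$
which gives the first relation. For the second take $Q(x)=x/\tanh x$, $t=1$
and $\eta={\mathbb C}\otimes\tau(M)$. The terms of~(\ref{gen}) with odd $k$
vanish for dimensional reasons. The right side is the genus of the series
$Q(x)(1-\tanh^2x)=2x/\sinh 2x$, which is the $\hat A$-series evaluated at
$4x$.\hfill$\Box$

\begin{Rem}
{\rm The divisibility condition~\cite[Corollary 5.1]{F1} comes from
specializing $T_2(x)$ to
$$
\frac{1-{\rm e}^{-x}}{x}\prod_j\bigl(1-y_j(1-{\rm e}^{-x})\bigr)^{-1}.
$$
The coefficients of $S(L)$ are then $K$-theory characteristic numbers of
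$L$, which are integers~\cite{AH}. So the left side of~(\ref{F}) has
integer coefficients as well.}
\end{Rem}

\section*{Conclusion}

The substitution $x\mapsto xT_2(x)$ in Feldman's formula has a direct
geometric meaning. Cutting a manifold by a section of a line bundle
contributes the factor $x$, dual to the zero set, and the factor $T_2(x)$,
which comes from its normal bundle. Lemma~\ref{split} shows that up to
bordism every Chern submanifold is built from such cuts.

No division occurs in the proof of Theorem~\ref{main} other than by a unit.
With real projective bundles and coefficients modulo $2$, the same argument
therefore proves the analogous formula for Stiefel--Whitney classes in
unoriented cobordism, a version mentioned at the end of~\cite{F1}.

\begin{thebibliography}{99}

\bibitem{Ad} J.~F.~Adams, {\it Stable homotopy and generalised homology},
University of Chicago Press, 1974.

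\bibitem{An} T.~Annala, Chern classes in precobordism theories,
arXiv:1911.12493.

\bibitem{AH} M.~F.~Atiyah, F.~Hirzebruch, Riemann--Roch theorems for
differentiable manifolds, {\it Bull. Amer. Math. Soc.} {\bf 65} (1959),
276--281.

\bibitem{B} V.~M.~Buchstaber, The Chern--Dold character in cobordisms.~I,
{\it Mat. Sbornik} {\bf 83(125)} (1970), 575--595.

\bibitem{BV} V.~M.~Buchstaber, A.~P.~Veselov, On a remarkable functional
equation in the theory of generalized Dunkl operators and transformations of
elliptic genera, {\it Math. Z.} {\bf 223} (1996), 595--607.

\bibitem{CF} P.~E.~Conner, E.~E.~Floyd, {\it The relation of cobordism to
$K$-theories}, Lecture Notes in Math. 28, Springer, 1966.

\bibitem{F1} K.~E.~Feldman, Chern numbers of Chern submanifolds,
arXiv:math/0102067.

\bibitem{F2} K.~E.~Feldman, Miraculous cancellation and Pick's theorem,
arXiv:0710.0828.

\bibitem{Ht} A.~Hattori, Integral characteristic numbers for weakly almost
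complex manifolds, {\it Topology} {\bf 5} (1966), 259--280.

\bibitem{Hau} O.~Haution, On the algebraic cobordism ring of involutions,
arXiv:2008.11534.

\bibitem{Hi} F.~Hirzebruch, {\it Topological methods in algebraic geometry},
3rd ed., Springer, 1966.

\bibitem{LP} Y.-P.~Lee, R.~Pandharipande, Algebraic cobordism of bundles on
varieties, arXiv:1002.1500.

\bibitem{Mac} I.~G.~Macdonald, {\it Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{P} A.~Preygel, Algebraic cobordism of varieties with $G$-bundles,
arXiv:1007.0224.

\bibitem{Q} D.~Quillen, Elementary proofs of some results of cobordism
theory using Steenrod operations, {\it Adv. Math.} {\bf 7} (1971), 29--56.

\bibitem{R} Yu.~B.~Rudyak, {\it On Thom spectra, orientability, and
cobordism}, Springer, 1998.

\bibitem{St} R.~E.~Stong, Relations among characteristic numbers.~I,
{\it Topology} {\bf 4} (1965), 267--281.

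\end{thebibliography}

\end{document}
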